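\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=brown,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sub}{\subseteq}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}

\title{Minority representation under strategy-proof committee elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Approval Voting is strategy-proof, but it promises a seat only to a party backed by more than half of the voters. Peters proved that a strategy-proof rule for $k\geq 3$ seats cannot promise one to every party with a $1/k$ share of the vote. However, his theorem assumes an efficiency axiom and that $k$ divides the number of voters, and it leaves room for rules that protect larger minorities. In this paper we show that Approval Voting is optimal. With $n$ voters and $m\geq 10k^2$ alternatives, the least quota that an anonymous strategy-proof rule can honour is exactly $\lfloor n/2\rfloor+1$. Without anonymity it is $n/2$ up to an additive term that depends only on $m$ and $k$. No efficiency axiom is needed, and with weak efficiency $m\geq 5k$ suffices. The reason is a bound on the range of the rule: for fixed $k$, some bare majority can confine the outcome to $O(\log m)$ alternatives, however the others vote. We also remove the efficiency axiom from Peters' theorem, and show that if ties are allowed then proportionality and weak efficiency are compatible with strategy-proofness in the sense of Kelly.
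\end{abstract}

\section{Introduction}

\begin{flushright}{\slshape
He saw to it, as one always should in a commonwealth,\\
that the greatest number should not have the greatest power.}\\ \medskip
--- Cicero, on Servius Tullius. De re publica, II.39.
\end{flushright}

When voters submit rankings, the theorem of \citet{Gibbard1973} and \citet{Satterthwaite1975} leaves little hope for strategy-proof elections, and \citet{Duggan2000} showed that permitting ties changes little. Approval ballots fare better. If a voter values a committee by the number of its members that he approves, then Approval Voting, which elects the $k$ alternatives with the most approvals, cannot be manipulated. Its defect is that a majority takes every seat: 51 voters who agree on a slate leave the other 49 with nothing, whatever the size of the committee.

A large literature is devoted to repairing this defect. \citet{Aziz2017} introduced \emph{justified representation}, which asks that $n/k$ of the $n$ voters with a common interest not be left without a representative, and far stronger guarantees are now known to be attainable, up to the core \citep{Becker2026}. The price is manipulability. \citet{Peters2018} proved, with the help of a SAT solver, that for $k\geq 3$ no strategy-proof rule always seats a party of $n/k$ voters who approve a single alternative. He assumes that $k$ divides $n$, and that the rule is \emph{weakly efficient}, meaning that it does not needlessly elect alternatives that nobody approves. The second assumption was added to close a gap in the conference version of the proof. As for the first, he reports that rules do exist for some small electorates not divisible by $k$, and suggests that the impossibility may return once there are enough voters and alternatives. He obtains it for large electorates by strengthening the proportionality axiom, and he treats $k=2$, where $n/k$ is already half of the electorate, separately.

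Later work has varied the model. \citet{Kluiving2020} allowed ties and proved an impossibility under Pareto efficiency. \citet{Delemazure2023} proved one for elections in which a party may hold several seats; they need no efficiency axiom, but require anonymity and that $2k$ divide $n$. \citet{Lackner2018} singled out Approval Voting by its strategic properties within a class of scoring rules, and \citet{Sinay2026} trade proportionality against a relaxed notion of strategy-proofness. The monograph of \citet{Lackner2023} surveys the area. Among its open problems are whether the divisibility assumption can be removed, and whether weak efficiency can replace Pareto efficiency when ties are allowed.

These impossibilities concern a quota of about $n/k$. In a parliament of a hundred seats that is one per cent of the vote, while Approval Voting demands more than fifty. The theorems above do not tell us whether a strategy-proof rule could protect every party with ten per cent, or with forty. In this paper we ask where in this interval the truth lies.

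Our attention to the range of a rule echoes \citet{Ianovski2016}, who study the election of two consuls from ranked ballots. They too cannot assume that every committee is a possible outcome. Their response is to show that promoting the winners does not change the result, and then to study the \emph{range} of the rule, as a graph whose shape is constrained by strategy-proofness. We consider the range that is left to one group of voters when all the others agree on a committee. Such a set is an option set in the sense of \citet{Barbera1990}. The last step of Ianovski and Wilson, a passage to a linked domain of linear orders, is not available for approval ballots. We use a counting argument and the theorem of \citet{Lovasz1978} on Kneser graphs.

\subsection{Our contribution}

We work with the usual notion of strategy-proofness for approval ballots, under which no voter can increase the number of winners that he approves.

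We first show that if two disjoint groups have the same effect on the rule, then any division of the alternatives between them imposes a system of linear equations on the range. These equations can be met for all divisions only if the range is sometimes small. The result is Theorem~\ref{thm:main}, which assumes nothing about representation: under every strategy-proof rule, some group of nearly half of the voters can be shut out of all but logarithmically many alternatives.

Our main result (Corollary~\ref{cor:main}) follows. If there are at least $10k^2$ alternatives, or at least $5k$ and the rule is weakly efficient, then no anonymous strategy-proof rule honours a smaller quota than Approval Voting does. Dropping anonymity gains at most a number of votes that does not depend on $n$. In particular, justified representation cannot be approximated within any factor below $k/2$, and the impossibility for large $n$ and $m$ suggested by Peters holds for this notion of strategy-proofness.

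Two further results settle the role of efficiency at the quota $n/k$. Peters' theorem holds without weak efficiency, even for the weaker notion of strategy-proofness that he uses (Theorem~\ref{thm:noeff}). When ties are allowed the situation is the opposite: Pareto efficiency cannot be replaced by weak efficiency, as we show by constructing a rule (Theorem~\ref{thm:kelly}).

\section{Preliminaries}

We write $S_k(A)$ for the set of $k$-element subsets of $A$, and call its members \emph{committees}.

\begin{definition}
Let $V$ be a set of $n\geq 2$ voters and $A$ a set of $m$ alternatives, and let $2\leq k<m$. A \emph{ballot} is a nonempty proper subset of $A$. A \emph{profile} $P$ assigns a ballot $P_i$ to each voter $i$, and $U(P)=\bigcup_i P_i$ is the set of approved alternatives. A \emph{rule} $F$ maps each profile to a committee.

For a group $G\sub V$ and a ballot $B$, the profile $P[G\to B]$ is obtained from $P$ by giving every member of $G$ the ballot $B$. The profile in which $G$ casts $B$ and everybody else casts $C$ is denoted $(B_G,C_{-G})$.
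\end{definition}

\begin{definition}
A rule is \emph{strategy-proof} if for every profile $P$, voter $i$ and ballot $B$,
$$|F(P[\set{i}\to B])\cap P_i|\leq |F(P)\cap P_i|.$$
It is \emph{subset-strategy-proof} if there are no $P$, $i$ and ballot $B\sub P_i$ with
$$F(P[\set{i}\to B])\cap P_i\supsetneq F(P)\cap P_i.$$
\end{definition}

The first notion is also known as cardinality-strategy-proofness. It implies the second, which is the one in Peters' theorem.

\begin{definition}
A rule is \emph{anonymous} if permuting the voters never changes the outcome. It is \emph{weakly efficient} if $F(P)\sub U(P)$ whenever $|U(P)|\geq k$.
\end{definition}

We ask for representation only in the simplest circumstances.

\begin{definition}
A profile is a \emph{party-list profile} if any two ballots in it are equal or disjoint. A rule \emph{honours the quota} $q$ if $z\in F(P)$ whenever $P$ is a party-list profile in which at least $q$ voters cast $\set{z}$. It is \emph{proportional} if it honours the quota $\lceil n/k\rceil$.
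\end{definition}

Note that a rule which honours a quota also honours every larger one.

\section{Monotonicity}

Strategy-proofness speaks of one voter at a time, while our arguments move whole groups. The two lemmata of this section bridge the gap. Both are proved by the standard device of changing one ballot after another.

\subsection{Strategy-proof rules}

If a group adopts a common ballot, the alternatives on that ballot do not lose seats.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $F$ be strategy-proof. For every profile $P$, group $G$ and ballot $B$,
$$|F(P[G\to B])\cap B|\geq |F(P)\cap B|.$$
\end{lemma}
\begin{proof}
Change the ballots of $G$ to $B$ one at a time. If the number of winners in $B$ fell at the step that changes voter $i$, then at the profile after that step voter $i$, whose ballot is $B$, would gain by casting $P_i$.
\end{proof}

Taking $B=F(P)$ and $B=\set{z}$ gives two special cases. The first is the counterpart for approval ballots of the upwards monotonicity of \citet{Ianovski2016}.

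\begin{corollary}\label{cor:plump}
Let $F$ be strategy-proof and $F(P)=W$. For every group $G$:
\begin{enumerate}
\item $F(P[G\to W])=W$.
\item If $z\in W$, then $z\in F(P[G\to\set{z}])$.
\end{enumerate}
\end{corollary}

\subsection{Subset-strategy-proof rules}

Under the weaker notion we can still follow the two extreme cases, in which a group gets everything it approves, or nothing.

\begin{lemma}\label{lem:submono}
Let $F$ be subset-strategy-proof, and let $B$ be a ballot with $P_i\sub B$ for all $i\in G$.
\begin{enumerate}
\item If $F(P)$ contains $B$, so does $F(P[G\to B])$.
\item If $F(P)$ meets $B$, so does $F(P[G\to B])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Change the ballots of $G$ to $B$ one at a time. If either property were lost at the step that changes voter $i$, the set of winners in $B$ after that step would be a proper subset of the set before it. Voter $i$ could then manipulate by casting $P_i\sub B$.
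\end{proof}

\section{Strategy-proofness and proportional elections}

\subsection{The two ends of the interval}

\emph{Approval Voting} orders the alternatives by their number of approvals, breaks ties by a fixed order on $A$, and elects the first $k$. Its properties are well known.

\begin{fact}\label{fact:av}
Approval Voting is anonymous, weakly efficient and strategy-proof, and it honours the quota $\lfloor n/2\rfloor+1$.
\end{fact}
\begin{proof}
The first two properties are immediate. A voter can pass from any ballot to his sincere ballot $B$ by adding members of $B$ and deleting non-members, one at a time. A step either leaves the committee unchanged, or exchanges one member so as to bring in an element of $B$ or remove a non-element. Hence the number of winners in $B$ never falls. Finally, if more than $n/2$ voters cast $\set{z}$, then $z$ has more approvals than any other alternative.
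\end{proof}

At the other end stands the following impossibility.

\begin{theorem}[\citealp{Peters2018}]
Let $k\geq 3$ and let $k$ divide $n$. No rule is weakly efficient, subset-strategy-proof and proportional.
\end{theorem}

\subsection{Doing without efficiency}

Weak efficiency enters Peters' proof in the passage from $k+1$ alternatives to more, as a rule without it may elect outsiders. Before looking at larger quotas, we show that the axiom is not needed. Our starting profiles are of the kind used in his base case. The difference is that proportionality alone will keep the outsiders off the committee.

\begin{theorem}\label{thm:noeff}
Let $k\geq 3$ and let $k$ divide $n$. No rule is subset-strategy-proof and proportional.
\end{theorem}
\begin{proof}
Suppose $F$ is such a rule. Divide the voters into groups $G_1,\dots,G_k$ of size $n/k$, and fix a set $C$ of $k+1$ alternatives. A \emph{seating} is an injection $\alpha:\set{1,\dots,k}\to C$. It corresponds to the profile in which each $G_i$ casts $\set{\alpha(i)}$, and by proportionality this profile elects the image of $\alpha$.

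Join two seatings by an edge if they differ at exactly one index. Every seating has $k$ neighbours, one for each index, since the only possible change is to bring in the one member of $C$ that it omits.

Consider an edge whose ends differ at $i$, where they take the values $x$ and $y$. Its \emph{profile} has $G_i$ cast $\set{x,y}$, and every other group cast the singleton on which the two seatings agree. This is a party-list profile, so those $k-1$ singletons are elected. By Lemma~\ref{lem:submono}(2), the remaining seat goes to $x$ or $y$. The outcome is thus the image of exactly one end of the edge, and we direct the edge towards that end.

The average out-degree is $k/2>1$, so some seating $\alpha$ has two outgoing edges, say at the indices $i$ and $j$. Let $y=\alpha(i)$ and $z=\alpha(j)$, and let $x$ be the member of $C$ omitted by $\alpha$. Let $Q$ be the profile in which $G_i$ casts $\set{x,y}$, $G_j$ casts $\set{x,z}$, and the other groups follow $\alpha$.

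The profile of the edge at $i$ elects $x$ and $z$, and it turns into $Q$ when $G_j$ enlarges its ballot to $\set{x,z}$. By Lemma~\ref{lem:submono}(1), $F(Q)$ contains $x$ and $z$. In the same way the edge at $j$ shows that $F(Q)$ contains $x$ and $y$.

Now let $G_i\cup G_j$ cast $\set{x,y,z}$, which is a ballot because $m\geq 4$. By Lemma~\ref{lem:submono}(1) all three alternatives are still elected. The new profile is a party-list profile, so the singletons of the other $k-2$ groups are elected as well. That makes $k+1$ winners, a contradiction.
\end{proof}

This argument relies on having $k$ groups to pin down the $k$ seats. With a quota close to $n/2$ there is room for only two groups, and we need to know more about what a group can achieve.

\section{The range of a group}\label{sec:range}

Throughout this section $F$ is strategy-proof and $G$ is a nonempty proper subset of $V$. We suppose that the voters outside $G$ have agreed on a committee, and ask which alternatives remain viable.

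\begin{definition}
Let $W$ be a committee. The \emph{range of $G$ against $W$} is the set of all $F(P)$ such that $P_i=W$ for every $i\notin G$. The \emph{reach} $R_G(W)$ is the union of $W$ and all the committees in this range.

The \emph{response} of $F$ to $G$ is the function $\varphi_G$ defined, for $W\in S_k(A)$ and $z\notin W$, by
$$\varphi_G(W,z)=F(\set{z}_G,W_{-G}).$$
\end{definition}

The members of $G$ may cast any ballots, not necessarily the same. Even so, the reach is determined by the response.

\begin{fact}\label{fact:reach}
Let $z\notin W$. Then $\varphi_G(W,z)\sub R_G(W)$. Moreover, $z\in R_G(W)$ if and only if $z\in\varphi_G(W,z)$.
\end{fact}
\begin{proof}
The committee $\varphi_G(W,z)$ is in the range of $G$ against $W$, which gives the inclusion and one direction of the equivalence. For the other, let $z\in F(P)$, where $P_i=W$ for all $i\notin G$. Then $P[G\to\set{z}]=(\set{z}_G,W_{-G})$, and Corollary~\ref{cor:plump}(2) applies.
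\end{proof}

We shall be interested in the sets of alternatives whose number of seats is unaffected by the response.

\begin{definition}
A set $S\sub A$ is \emph{balanced} at $W$ (for $G$) if
$$|\varphi_G(W,z)\cap S|=|W\cap S|\quad\text{for all } z\notin W.$$
We write $p_G(W)$ for the fraction of the $2^m$ subsets of $A$ that are balanced at $W$.
\end{definition}

The larger the reach, the fewer sets are balanced. For a weakly efficient rule this can be read off a graph. Only $W\cup\set{z}$ is approved at $(\set{z}_G,W_{-G})$, so either $\varphi_G(W,z)=W$, or $z$ displaces a single member of $W$.

\begin{definition}
Let $F$ be weakly efficient. The \emph{exchange graph} $\CG_G(W)$ has vertex set $A$, and an edge $\set{z,d}$ whenever $z\notin W$, $d\in W$ and $\varphi_G(W,z)=(W\setminus\set{d})\cup\set{z}$.
\end{definition}

\begin{example}
Take Approval Voting with two voters, $k=2$, $A=\set{a,b,c,d}$ and alphabetical tie-breaking, and let $G$ consist of the first voter. Against $\set{b,c}$ he can bring in $a$, at the expense of $c$, but he cannot bring in $d$. The reach is $\set{a,b,c}$, the only edge is $\set{a,c}$, and a set is balanced when it contains both $a$ and $c$ or neither. Against $\set{a,b}$ he can do nothing, and every set is balanced.
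\end{example}

\begin{lemma}\label{lem:counteff}
If $F$ is weakly efficient and $r=|R_G(W)|$, then $p_G(W)=2^{-(r-k)}$.
\end{lemma}
\begin{proof}
A set $S$ is balanced if and only if no edge of $\CG_G(W)$ has exactly one end in $S$. By Fact~\ref{fact:reach}, each of the $r-k$ alternatives in $R_G(W)\setminus W$ lies on exactly one edge, whose other end is in $W$, and there are no other edges. A balanced set is therefore obtained by deciding freely on the other $m-(r-k)$ alternatives, after which these $r-k$ decisions are forced.
\end{proof}

Without efficiency, a single response may change many seats at once. We then have fewer equations, but each of them is harder to satisfy.

\begin{lemma}\label{lem:count}
If $r=|R_G(W)|$, then $p_G(W)\leq (k+1)^{-(r-k)/(2k)}$.
\end{lemma}
\begin{proof}
Put $D_0=W$. As long as $D_{j-1}\neq R_G(W)$, choose $z_j\in R_G(W)\setminus D_{j-1}$, and let
$$W_j=\varphi_G(W,z_j),\qquad D_j=D_{j-1}\cup W_j,\qquad t_j=|D_j\setminus D_{j-1}|.$$
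By Fact~\ref{fact:reach}, $z_j\in W_j\sub R_G(W)$. Hence $1\leq t_j\leq k$, the process ends at $R_G(W)$, and $\sum_j t_j=r-k$.

Choose $S\sub A$ uniformly at random, and let $E_j$ be the event $|W_j\cap S|=|W\cap S|$. The events $E_1,\dots,E_{j-1}$ are determined by $S\cap D_{j-1}$. Given that set, $E_j$ prescribes the size of $S\cap(D_j\setminus D_{j-1})$, so its conditional probability is at most $\beta(t_j)$, where $\beta(t)=2^{-t}\binom{t}{\lfloor t/2\rfloor}$. A balanced set satisfies every $E_j$, and therefore $p_G(W)\leq\prod_j\beta(t_j)$.

For $s\geq 1$ we have $\beta(2s-1)=\beta(2s)=\prod_{i=1}^s\frac{2i-1}{2i}$, and
$$\beta(2s)^2\leq\prod_{i=1}^s\frac{2i-1}{2i}\cdot\frac{2i}{2i+1}=\frac{1}{2s+1}.$$
Thus $\beta(t)\leq(t+1)^{-1/2}$ for all $t\geq 1$. By concavity of the logarithm, $t+1\geq(k+1)^{t/k}$ for $1\leq t\leq k$. It follows that $\beta(t_j)\leq(k+1)^{-t_j/(2k)}$, and multiplying over $j$ gives the claim.
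\end{proof}

\section{Twin groups and Kneser graphs}

We have seen that a large reach makes balanced sets rare. We now show that every set has to be balanced at some committee, provided that the rule treats two disjoint groups alike.

\begin{definition}
Two disjoint nonempty groups $G$ and $H$ are \emph{twins} if $\varphi_G=\varphi_H$.
\end{definition}

Suppose that twins approve complementary sets of alternatives, so that a seat lost by one is gained by the other. If some response moved a seat from one set to the other, then whichever twin stood to gain could bring it about.

\begin{proposition}\label{prop:balanced}
Let $F$ be strategy-proof, and let $G$ and $H$ be twins. Every $S\sub A$ is balanced for $G$ at some committee.
\end{proposition}
\begin{proof}
The sets $\emptyset$ and $A$ are balanced at every committee, so suppose that $S$ and $T=A\setminus S$ are both ballots. Let $P=(S_G,T_{-G})$ and $W=F(P)$. Observe that every member of $H$ casts $T$ in $P$.

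Let the voters outside $G$ switch from $P$ to the ballot $W$, or alternatively let the voters outside $H$ do so. By Corollary~\ref{cor:plump}(1),
$$F(S_G,W_{-G})=W\qquad\text{and}\qquad F(T_H,W_{-H})=W.$$
Fix $z\notin W$, and put $W'=\varphi_G(W,z)=\varphi_H(W,z)$. The profile $(S_G,W_{-G})$ arises from $(\set{z}_G,W_{-G})$ when $G$ adopts $S$, and $(T_H,W_{-H})$ arises from $(\set{z}_H,W_{-H})$ when $H$ adopts $T$. By Lemma~\ref{lem:mono},
$$|W\cap S|\geq|W'\cap S|\qquad\text{and}\qquad|W\cap T|\geq|W'\cap T|.$$
The left-hand sides add up to $k$, and so do the right-hand sides. Both inequalities are therefore equalities.
\end{proof}

Under an anonymous rule, any two disjoint groups of the same size are twins. To find twins in general we use the solution to Kneser's conjecture.

\begin{theorem}[\citealp{Lovasz1978}]\label{thm:lovasz}
Let $n\geq 2q\geq 2$. If the $q$-element subsets of an $n$-element set are coloured with at most $n-2q+1$ colours, then two disjoint subsets have the same colour.
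\end{theorem}

A response assigns a committee to each of $(m-k)\binom{m}{k}$ pairs $(W,z)$. The number of possible responses is therefore at most
$$K=\binom{m}{k}^{(m-k)\binom{m}{k}},$$
which does not depend on the number of voters.

\begin{corollary}\label{cor:twins}
Let $q$ be a positive integer. Suppose that $F$ is anonymous and $q\leq n/2$, or that $q\leq(n-K)/2$. Then there are twins of size $q$.
\end{corollary}
\begin{proof}
In the first case take any two disjoint groups of size $q$. In the second, colour each group $G$ of size $q$ by $\varphi_G$. At most $K\leq n-2q$ colours are used, so Theorem~\ref{thm:lovasz} applies.
\end{proof}

It remains to put the two halves of the argument together.

\begin{theorem}\label{thm:main}
Let $F$ be strategy-proof and let $q$ be a positive integer. Suppose that $F$ is anonymous and $q\leq n/2$, or that $q\leq(n-K)/2$. Then there are a group $G$ of $q$ voters, a committee $W$, and a set $R$ with $W\sub R\sub A$ and
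$$|R|\leq k+2k\log_{k+1}\binom{m}{k},$$
such that $F(P)\sub R$ whenever all the voters outside $G$ cast $W$. If $F$ is weakly efficient, we may take
$$|R|\leq k+\log_2\binom{m}{k}.$$
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:twins}, some group $G$ of size $q$ has a twin. By Proposition~\ref{prop:balanced}, every subset of $A$ is balanced for $G$ at some committee, so
$$\sum_{W\in S_k(A)}p_G(W)\geq 1.$$
Choose $W$ with $p_G(W)\geq 1/\binom{m}{k}$, and put $R=R_G(W)$. By the definition of the reach, $F(P)\sub R$ whenever the voters outside $G$ cast $W$. Lemma~\ref{lem:count} gives $(k+1)^{(|R|-k)/(2k)}\leq\binom{m}{k}$, which is the first bound. If $F$ is weakly efficient, Lemma~\ref{lem:counteff} gives $2^{|R|-k}\leq\binom{m}{k}$, which is the second.
\end{proof}

For fixed $k$ both bounds are logarithmic in $m$. When $m$ is large, the group $G$ may thus approve $A\setminus R$, which is almost every alternative, and still win no seat. For the question of quotas we need only one alternative outside $R$.

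\begin{fact}\label{fact:numbers}
If $m\geq 10k^2$, then $k+2k\log_{k+1}\binom{m}{k}<m$. If $m\geq 5k$, then $k+\log_2\binom{m}{k}<m$.
\end{fact}
\begin{proof}
Write $m=ck^2$ with $c\geq 10$. From $\binom{m}{k}\leq(em/k)^k$ and $\ln(k+1)>1$ we obtain
$$\log_{k+1}\binom{m}{k}\leq k\,\frac{1+\ln c+\ln k}{\ln(k+1)}\leq k(2+\ln c).$$
Since $k\leq k^2/2$, the first expression is at most $k^2(4.5+2\ln c)$. Now $4.5+2\ln c<c$ holds at $c=10$, and the difference increases with $c$.

For the second claim, the binomial theorem gives $\binom{m}{k}4^{-k}\leq(5/4)^m$. If $k\leq m/5$, it follows that
$$2^k\binom{m}{k}\leq 8^k(5/4)^m\leq\bigl(8^{1/5}\cdot 5/4\bigr)^m<2^m,$$
because $8^{1/5}<8/5$.
\end{proof}

We can now say how large a party must be before a strategy-proof rule can promise it a seat.

\begin{corollary}\label{cor:main}
Let $m\geq 10k^2$.
\begin{enumerate}
\item The least quota honoured by an anonymous strategy-proof rule is $\lfloor n/2\rfloor+1$.
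\item The least quota honoured by any strategy-proof rule is greater than $(n-K)/2$ and at most $\lfloor n/2\rfloor+1$.
\end{enumerate}
Among weakly efficient rules, both statements hold as soon as $m\geq 5k$.
\end{corollary}
\begin{proof}
The upper bounds are Fact~\ref{fact:av}. For the lower bounds, let $F$ and $q$ be as in Theorem~\ref{thm:main}, and take $G$, $W$ and $R$ from that theorem. By Fact~\ref{fact:numbers} there is a $z\notin R$. As $z\notin W$, the profile $(\set{z}_G,W_{-G})$ is a party-list profile. In it $q$ voters cast $\set{z}$, and $z$ is not elected. Hence $F$ does not honour $q$.
\end{proof}

In particular, proportionality is out of reach whether or not $k$ divides $n$.

\begin{corollary}
Let $k\geq 3$ and $m\geq 10k^2$. No anonymous strategy-proof rule is proportional. If $n\geq 3K+4$, no strategy-proof rule is proportional.
\end{corollary}
\begin{proof}
We have $\lceil n/k\rceil\leq\lceil n/3\rceil\leq\lfloor n/2\rfloor$ for all $n\geq 2$. If $n\geq 3K+4$, then also $\lceil n/3\rceil\leq(n+2)/3\leq(n-K)/2$.
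\end{proof}

The result can also be stated in the language of approximation. For $\alpha>0$, a rule provides \emph{$\alpha$-justified representation} if, in every profile, every group of at least $\alpha n/k$ voters who approve a common alternative has a member who approves some winner. The case $\alpha=1$ is the axiom of \citet{Aziz2017}.

\begin{corollary}
Let $m\geq 10k^2$. If $\alpha>k/2$, Approval Voting provides $\alpha$-justified representation. If $\alpha<k/2$ and $n$ is sufficiently large in terms of $\alpha$, $m$ and $k$, no strategy-proof rule does.
\end{corollary}
\begin{proof}
Suppose more than $n/2$ voters approve $z$ and none of them approves a winner. Then $z$ loses although it has more approvals than every winner, which cannot happen under Approval Voting. On the other hand, a rule providing $\alpha$-justified representation honours the quota $\lceil\alpha n/k\rceil$, and for $\alpha<k/2$ this is at most $(n-K)/2$ once $n$ is large.
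\end{proof}

\section{Elections with ties}

So far a rule has had to name one committee. An \emph{irresolute rule} names a nonempty set of tied committees. We call it proportional, or weakly efficient, if every tied committee meets the corresponding requirement. We compare sets of committees in the cautious manner of \citet{Kelly1977}.

\begin{definition}
An irresolute rule $F$ is \emph{Kelly-strategy-proof} if there are no profiles $P$ and $P'$, differing only in the ballot of voter $i$, such that
$$|W'\cap P_i|\geq|W\cap P_i|\quad\text{for all } W\in F(P) \text{ and } W'\in F(P'),$$
with strict inequality for at least one pair.
\end{definition}

\citet{Kluiving2020} showed that proportionality and strategy-proofness for cautious voters are incompatible with Pareto efficiency. In view of Theorem~\ref{thm:noeff}, one might expect the efficiency axiom to be dispensable here too. It is not.

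The rule we construct prices each seat at $n/k$ votes, and lets a voter contribute only to a set that contains his whole ballot. For a profile $P$ and $Z\sub A$, put
$$g_P(Z)=|\set{i\in V: P_i\sub Z}|-\frac{n}{k}|Z|.$$
Each indicator of $P_i\sub Z$ is supermodular in $Z$, so
$$g_P(Z\cup Z')+g_P(Z\cap Z')\geq g_P(Z)+g_P(Z').$$
As is standard, it follows that the union of two maximisers of $g_P$ is a maximiser. Hence there is a maximiser containing all the others, which we denote $Y(P)$.

\begin{fact}\label{fact:Y}
For every profile $P$:
\begin{enumerate}
\item $Y(P)\sub U(P)$.
\item If $|U(P)|>k$, then $|Y(P)|<k$.
\item If at least $|B|n/k$ voters cast the ballot $B$, then $B\sub Y(P)$.
\end{enumerate}
\end{fact}
\begin{proof}
Write $Y=Y(P)$. Removing an unapproved alternative from a set increases $g_P$, which gives (1). For (2), $g_P(Y)\geq g_P(\emptyset)=0$, so at least $|Y|n/k$ ballots lie inside $Y$. If $|Y|\geq k$, this forces $|Y|=k$ and $U(P)\sub Y$. For (3), if $B\not\sub Y$ then passing from $Y$ to $Y\cup B$ gains at least $|B|n/k$ voters and adds at most $|B|$ alternatives. Then $Y\cup B$ is a larger maximiser, which is impossible.
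\end{proof}

\begin{definition}
The rule $\CH$ returns all committees $W$ with $U(P)\sub W$ if $|U(P)|\leq k$, and all committees $W$ with $Y(P)\sub W\sub U(P)$ otherwise.
\end{definition}

By Fact~\ref{fact:Y} and $m>k$, the set $\CH(P)$ is nonempty and has the following properties. The alternatives common to all its committees are exactly $U(P)$ in the first case, and exactly $Y(P)$ in the second. In both cases every tied committee contains $Y(P)$, and every approved alternative is on some tied committee.

\begin{example}
Let $n=k=3$ and $A=\set{a,b,c,d}$. For the ballots $\set{a,b},\set{c},\set{d}$ we have $Y=\set{c,d}$, and the committees $\set{a,c,d}$ and $\set{b,c,d}$ are tied. For the ballots $\set{a,b},\set{a,c},\set{a,d}$ we have $Y=\emptyset$, and all four committees are tied. This includes $\set{b,c,d}$, which is Pareto dominated by $\set{a,b,c}$.
\end{example}

A voter whose ballot is not already inside $Y(P)$ cannot put it there by lying.

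\begin{lemma}\label{lem:Y}
Let $P$ and $P'$ differ only in the ballot of voter $i$, and suppose $P_i\not\sub Y(P)$. Then $Y(P)\sub Y(P')$ and $P_i\not\sub Y(P')$.
\end{lemma}
\begin{proof}
Write $Y=Y(P)$ and $Y'=Y(P')$. Let $h$ be the supermodular function obtained from $g_P$ by leaving voter $i$ out of the count, keeping the price $n/k$. Then $h\leq g_P\leq h+1$ and $h\leq g_{P'}\leq h+1$. Since $P_i\not\sub Y$, we have $h(Y)=g_P(Y)$, so $Y$ maximises $h$.

In particular $h(Y\cap Y')\leq h(Y)$, and supermodularity gives $h(Y\cup Y')\geq h(Y')$. The contribution of voter $i$ does not fall when a set is enlarged, so $g_{P'}(Y\cup Y')\geq g_{P'}(Y')$. As $Y'$ is the largest maximiser of $g_{P'}$, we get $Y\sub Y'$.

If $P_i\sub Y'$, then
$$g_P(Y')=h(Y')+1\geq g_{P'}(Y')\geq g_{P'}(Y)\geq h(Y)=g_P(Y).$$
Thus $Y'$ maximises $g_P$, and $P_i\sub Y'\sub Y$, contrary to assumption.
\end{proof}

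\begin{theorem}\label{thm:kelly}
For all $n$, $m$ and $k$, the rule $\CH$ is proportional, weakly efficient and Kelly-strategy-proof.
\end{theorem}
\begin{proof}
Proportionality follows from Fact~\ref{fact:Y}(3), and weak efficiency from the definition.

Let $P$ and $P'$ differ only in the ballot of voter $i$. Write $B=P_i$ and $Y=Y(P)$, and suppose that $|W'\cap B|\geq|W\cap B|$ for all $W\in\CH(P)$ and $W'\in\CH(P')$. We must show that none of these inequalities is strict. This is clear if every committee in $\CH(P)$ contains $B$. We may therefore assume that $|U(P)|>k$ and $B\not\sub Y$, so that Lemma~\ref{lem:Y} applies.

We claim that some committee in $\CH(P')$ does not contain $B$. If $|U(P')|>k$, this holds because $B\not\sub Y(P')$. If $|U(P')|\leq k$, it holds because $B\sub U(P')$ would imply $U(P)\sub U(P')$, whereas $|U(P)|>k$.

It follows from our supposition that no committee in $\CH(P)$ contains $B$. Hence $|Y\cup B|>k$, and some committee in $\CH(P)$ fills all the seats outside $Y$ from $B$. That committee has
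$$M=|Y\cap B|+k-|Y|$$
members in $B$, the most that a committee containing $Y$ can have. Every $W'\in\CH(P')$ contains $Y(P')\supseteq Y$ and has at least $M$ members in $B$. So it has exactly $M$, and $W'\sub Y\cup B$.

Each member of $U(P')$ is on some committee in $\CH(P')$, so $U(P')\sub Y\cup B$. Only the ballot $B$ distinguishes $P$ from $P'$, so $U(P)\sub Y\cup B$ as well. Every $W\in\CH(P)$ therefore satisfies $Y\sub W\sub Y\cup B$, and also has exactly $M$ members in $B$.
\end{proof}

\section{Summary}

We have shown that the range left to a minority by a strategy-proof rule is sometimes very small, and used this to determine how much representation such a rule can promise.

For rules that name a single committee:
\begin{itemize}
\item If $m\geq 10k^2$, or $m\geq 5k$ and the rule is weakly efficient, the best quota for an anonymous strategy-proof rule is $\lfloor n/2\rfloor+1$, which Approval Voting attains.
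\item Under the same conditions, giving up anonymity lowers the quota by at most an amount independent of $n$.
\item If $k\geq 3$ divides $n$, proportionality is incompatible with subset-strategy-proofness for every $m>k$, with no efficiency axiom.
\end{itemize}
For rules that allow ties:
\begin{itemize}
\item Proportionality, weak efficiency and Kelly-strategy-proofness are always compatible.
\end{itemize}

\subsection{Discussion}

\subsubsection{Extending the results}

The device that Cicero admired was the centuriate assembly, in which the votes of a few wealthy citizens outweighed those of the many. Unequal treatment can certainly protect a minority chosen in advance, as a dictatorship shows. What it cannot do, by Theorem~\ref{thm:main}, is protect all minorities at once. A rule has only boundedly many ways to respond to a group, and in a large electorate two disjoint groups of nearly half the voters must receive the same response.

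The size of electorate that this argument requires is enormous, since we bounded the number of responses by counting all functions. For anonymous rules the issue does not arise. For the others we do not know whether $K$ can be made small. Nor do we know whether the logarithmic dependence on $m$ in Theorem~\ref{thm:main} is necessary.

\subsubsection{The number of alternatives}

Our count compares the $2^m$ ways of dividing the alternatives with the $\binom{m}{k}$ committees, and it has no force when most alternatives are elected. Corollary~\ref{cor:main} accordingly makes no claim about $k<m<5k$, or about rules that fail weak efficiency when $m<10k^2$. The gap between these two bounds comes from Lemma~\ref{lem:count}, where one equation may account for as many as $k$ alternatives.

\subsubsection{Manipulation model}

Corollary~\ref{cor:plump} considers a voter who approves the winning committee and is tempted to cast some unrelated ballot, and Proposition~\ref{prop:balanced} compares committees by counting seats. Our main theorem thus uses more than subset-strategy-proofness, and we have not proved it for that weaker notion. Its proof also needs the outcome to be a single committee, which a voter can adopt as his ballot, so it does not cover lotteries that are strategy-proof only in expectation.

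Theorem~\ref{thm:kelly} shows that the choice of model matters. The rule $\CH$ is proportional and safe from a voter who lies only when he is sure not to lose by it, but it achieves this by leaving many committees tied. By Theorem~\ref{thm:noeff} and Corollary~\ref{cor:main}, in the cases they cover, any way of breaking those ties brings manipulation back.

\end{document}
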